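\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lan}[1]{\langle {#1} \rangle}
\newcommand{\pc}{^{\wedge}_{p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}

\title{A short proof of the uniqueness of $BP\langle n\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and let $n \geq 0$. We give a short proof that, among $p$-complete spectra of finite type, the $p$-completion of $BP\lan{n}$ is characterized by its mod $p$ cohomology as a module over the Steenrod algebra. The statement is due to Angeltveit and Lind. Our argument is a single induction in a Koszul complex, and it includes the cases $p=2$, $n \geq 4$ that were left open by Lee's correction of the original proof.
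\end{abstract}

\maketitle

\section{Introduction}

The Brown--Peterson spectrum at a prime $p$ has coefficient ring $\bZ_{(p)}[v_1,v_2,\ldots]$, where $v_k$ has degree $2p^k-2$. Killing $v_{n+1},v_{n+2},\ldots$ produces a spectrum $BP\lan{n}$ with
\[
 \pi_* BP\lan{n} = \bZ_{(p)}[v_1,\ldots,v_n].
\]
This construction involves a choice of generators, and one would like to know that the resulting homotopy type is independent of it. Wilson \cite[Prop.\ 1.7]{Wi75} showed that all choices lead to the same mod $p$ cohomology $H^*(BP\lan{n})$ as a module over the Steenrod algebra $\cA$. After $p$-completion the question is therefore answered by the following statement of Angeltveit and Lind \cite{AL17}, in which $BP\lan{n}$ may be built from any choice of generators.

\begin{lettertheorem} \label{t:main}
Let $p$ be a prime and $n \geq 0$. Let $X$ be a bounded below spectrum such that each $\pi_i X$ is a finitely generated $\bZ_p$-module. Then every isomorphism of $\cA$-modules
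\[
 \theta \colon H^*(BP\lan{n}) \to H^*(X)
\]
is induced by a weak equivalence $f \colon X \to BP\lan{n}\pc$.
\end{lettertheorem}

For $n=1$ this goes back to Adams and Priddy \cite{AdPr76}. The argument in \cite{AL17} follows representatives of $\Ext$ classes through a cube of spectral sequences. Lee \cite[Remark 1.4]{Lee} later reported an error in the step that bounds the Adams filtration of these classes. He gave a corrected argument, and he records that Angeltveit independently suggested a similar repair. The corrected argument proves Theorem \ref{t:main} when $p$ is odd, and when $p=2$ and $n \leq 3$. The remaining cases are part of \cite[Conjecture 1.5]{Lee}, and to our knowledge they have stayed open.

The purpose of this paper is to give a short proof that works in the same way for all $p$ and $n$. With a few more lines it also gives a vanishing line.

\begin{lettertheorem} \label{t:line}
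Let $p$ be a prime and $0 \leq m \leq n$. If $t-s$ is odd and $(t-s)+(2p-2)s > 1-2p^{n+1}$, then
\[
 \Ext_\cA^{s,t}(H^*(BP\lan{m}), H^*(BP\lan{n})) = 0.
\]
\end{lettertheorem}

With some positive constant in place of $2p-2$, this is \cite[Theorem 1.3]{Lee} for odd $p$. For $p=2$ it is proved there when $m<n$ or $m=n\leq 2$, and conjectured otherwise. Lee also shows that these vanishing lines imply the following: a bounded below spectrum with finitely generated homotopy groups over $\bZ_{(p)}$ is equivalent to $BP\lan{n}$ as soon as it is so after $p$-completion \cite[Theorems 1.10 and 1.11]{Lee}. Combined with his work, Theorems \ref{t:main} and \ref{t:line} thus extend the uniqueness of $p$-local $BP\lan{n}$ to all $n$ at the prime $2$.

\subsection{Main proof idea}
As in \cite{AdPr76, AL17, Lee}, we realize $\theta$ by showing that the Adams spectral sequence for maps $X \to BP\lan{n}\pc$ has $E_2^{s,t}=0$ when $t-s=-1$. The $E_2$ term is the cohomology of an explicit Koszul complex $C_n$, which splits according to the weight used in \cite[\S 5]{AL17}. Sections \ref{s:coh} and \ref{s:ass} review this standard setup.

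What is new is Lemma \ref{l:key} and its proof. Besides the weight, the differential preserves a second grading that we call the size. The lemma bounds the size of an odd degree class in terms of its weight, and the required vanishing can be read off from this bound. To prove the lemma we cut the weight $w$ part of $C_n$ into three pieces. One has no cohomology in the degree under consideration. After a shift of subscripts, the other two are made of summands of $C_n$ and of $C_{n-1}$ of weight at most $w/p$, so we can use induction on $w$. The shift of subscripts is familiar from the decomposition of $H_*(BP\lan{n})$ into Brown--Gitler comodules; see for example \cite{Cu, Ta}.

By comparison, Lee chooses lexicographically minimal cocycle representatives and bounds the exponent of each $v_i$ separately, using a family of mixed weight filtrations and the exactness of the Milnor primitives in odd degrees \cite[\S\S 2--3]{Lee}. None of these ingredients is needed here, nor is the cube of spectral sequences. The size controls all the exponents at once, and this is why the prime $2$ causes no trouble. The proofs of Theorems \ref{t:main} and \ref{t:line} use no result from \cite{AL17} or \cite{Lee}.

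\section{The cohomology of $BP\lan{n}$} \label{s:coh}

Let $I=(e_1,e_2,\ldots)$ range over the finitely supported sequences of non-negative integers, and let $\Delta_j$ be the sequence with a single $1$ in position $j$. The Milnor primitives $Q_k \in \cA$, $k \geq 0$, have cohomological degree $2p^k-1$ and generate an exterior algebra. For a finite set $K=\{k_1<\cdots<k_q\}$ put $Q_K=Q_{k_1}\cdots Q_{k_q}$. By \cite[Theorem 4a]{Mi58}, the Steenrod algebra has a basis $\{Q_K\cP^I\}$, where $\cP^I$ has degree $\sum_j e_j(2p^j-2)$, and
\begin{equation} \label{eq:milnor}
 \cP^I Q_i - Q_i \cP^I = \sum_{j \geq 1} Q_{i+j}\, \cP^{I-p^i\Delta_j}.
\end{equation}
Here and below, a term indexed by a sequence with a negative entry is zero. These statements also hold at $p=2$, with $\cP^I=\Sq(2I)$ and $Q_k=\Sq(\Delta_{k+1})$. Indeed, Milnor's product formula gives $Q_K\Sq(2I)=\Sq(2I+\sum_{k\in K}\Delta_{k+1})$ and
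\[
 \Sq(2I)\,Q_i=\Sq(2I+\Delta_{i+1})+\sum_{j\geq 1}\Sq(2I-2^{i+1}\Delta_j+\Delta_{i+j+1}).
\]

Let $E(n) \subset \cA$ be the exterior algebra on $Q_0,\ldots,Q_n$. Wilson's calculation \cite[Prop.\ 1.7]{Wi75} is that
\[
 H^*(BP\lan{n}) \cong \cA/\!/E(n) = \cA\otimes_{E(n)}\bF_p.
\]
For the sake of the induction we allow $n=-1$, with $E(-1)=\bF_p$. Write $P(I)$ for the image of $\cP^I$ under the conjugation of $\cA$. The following description also appears in \cite[\S 3]{AL17} and \cite[\S 2]{Lee}.

\begin{lemma} \label{l:action}
The elements $P(I)Q_K$ with $K \subset \{n+1,n+2,\ldots\}$ form a basis of $\cA/\!/E(n)$. For $0 \leq i \leq n$ we have
\[
 Q_i \cdot P(I)Q_K = \sum_{k>n} P(I-p^i\Delta_{k-i})\, Q_k Q_K.
\]
\end{lemma}

\begin{proof}
Conjugation is an anti-automorphism that sends $Q_k$ to $-Q_k$. So the elements $P(I)Q_K$, with $K$ unrestricted, form a basis of $\cA$, and \eqref{eq:milnor} becomes
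\[
 Q_iP(I) = P(I)Q_i + \sum_{k>i} P(I-p^i\Delta_{k-i})\,Q_k.
\]
The kernel of $\cA \to \cA/\!/E(n)$ is spanned by those $P(I)Q_K$ for which $K$ meets $\{0,\ldots,n\}$, and both claims follow.
\end{proof}

\section{The Adams spectral sequence} \label{s:ass}

Let $X$ and $\theta$ be as in Theorem \ref{t:main}. Since $BP\lan{n}$ is bounded below and of finite type, mapping $X$ into its Adams tower gives a conditionally convergent spectral sequence \cite[\S 15]{Bo99}
\begin{equation} \label{eq:ass}
 E_2^{s,t} = \Ext_\cA^{s,t}(H^*(BP\lan{n}), H^*(X)) \Longrightarrow [\Sigma^{t-s}X, BP\lan{n}\pc]
\end{equation}
with differentials $E_r^{s,t}\to E_r^{s+r,t+r-1}$. Using $\theta$ and change of rings, we identify the $E_2$ term with $\Ext_{E(n)}(\bF_p,\cA/\!/E(n))$. By the Koszul resolution of $\bF_p$ over an exterior algebra, this is the cohomology of
\[
 C_n = \bF_p[v_0,\ldots,v_n]\otimes \cA/\!/E(n), \qquad d=\sum_{i=0}^n v_iQ_i.
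\]
Here $v_i$ has bidegree $(s,t)=(1,2p^i-1)$, and an element of $\cA/\!/E(n)$ of cohomological degree $\delta$ has bidegree $(0,-\delta)$. In particular each $E_2^{s,t}$ is finite. The complex $C_{-1}$ is $\cA$ with the zero differential.

By Lemma \ref{l:action}, the complex $C_n$ has a basis of \emph{monomials}
\begin{equation} \label{eq:monomial}
 v^R P(I) Q_K = v_0^{r_0}\cdots v_n^{r_n}\,P(e_1,e_2,\ldots)\,Q_K, \qquad K\subset\{n+1,n+2,\ldots\},
\end{equation}
and its differential is
\[
 d=\sum_{0\leq i\leq n<k} d_{i,k}, \qquad d_{i,k}\bigl(v^RP(I)Q_K\bigr) = v_iv^R\,P(I-p^i\Delta_{k-i})\,Q_kQ_K.
\]
Thus, up to sign, $d_{i,k}$ raises $r_i$ by $1$, lowers $e_{k-i}$ by $p^i$, and adds $k$ to $K$. It gives zero if $e_{k-i}<p^i$ or if $k$ is already in $K$.

\begin{defn}
The \emph{length} $q$, the \emph{weight} $w$ and the \emph{size} $\sigma$ of the monomial \eqref{eq:monomial} are
\[
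 q=|K|, \qquad w=\sum_{j\geq 1} p^je_j+\sum_{k\in K}p^k, \qquad \sigma=\sum_{i=0}^n p^ir_i+\sum_{j\geq 1}e_j.
\]
\end{defn}

Our weight is half of the one in \cite{AL17}. Each $d_{i,k}$ raises the length by $1$ and preserves both weight and size. Hence $C_n$ is the direct sum of the subcomplexes $C_n[w,\sigma]$ spanned by the monomials of weight $w$ and size $\sigma$. These are finite-dimensional, and we regard them as cochain complexes graded by length. Adding up the degrees of the factors in \eqref{eq:monomial}, we find that the bidegree of a monomial satisfies
\begin{equation} \label{eq:degree}
 s+t = 2(\sigma-w)+q.
\end{equation}

\section{Proof of the main theorem} \label{s:proof}

Both theorems come from the following estimate.

\begin{lemma} \label{l:key}
Let $n\geq -1$ and $q\geq 1$. If $H^q(C_n[w,\sigma])\neq 0$, then
\[
 (p-1)\sigma \leq w-qp^{n+1}.
\]
\end{lemma}

\begin{proof}
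Fix $q$. We use induction on $w$, for all $n$ and $\sigma$ at once. If $n=-1$, then every monomial of length $q$ satisfies $p\sigma\leq w-q$, which is more than we need. So let $n\geq 0$, write $C=C_n[w,\sigma]$, and suppose that $H^q(C)\neq 0$. Put
\[
 a=w/p-qp^n.
\]
We must show that $(p-1)\sigma\leq pa$. Each factor $Q_k$ has weight at least $p^{n+1}$, so
\begin{equation} \label{eq:e1}
 e_1\leq a \quad\text{for every monomial of length $q$ in $C$.}
\end{equation}
Such monomials exist, and so $a\geq 0$ and $w>0$.

Consider the function $u=e_1+p^nr_n$ on monomials. The only term of $d$ that changes $e_1$ is $d_{n,n+1}$. This term preserves $u$ and puts $n+1$ into $K$. The other terms do not decrease $u$. We therefore have subcomplexes $G\subset F\subset C$, where
\begin{itemize}
 \item $F$ is spanned by the monomials of $C$ with $u>a$;
 \item $G$ is spanned by the monomials of $F$ with $e_1\geq p^n$ or $n+1\in K$.
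\end{itemize}
At least one of $G$, $F/G$ and $C/F$ has nonzero $H^q$.

To describe the two quotients we shift subscripts. For $e,r\geq 0$ let $\phi_{e,r}$ be the linear map, from either $C_n$ or $C_{n-1}$ to $C_n$, given by
\[
 \phi_{e,r}\bigl(v^RP(e_1,e_2,\ldots)Q_K\bigr)=v_n^r\,v^RP(e,e_1,e_2,\ldots)\,Q_{K+1},
\]
where $K+1=\{k+1 : k\in K\}$. It is injective, it preserves length, and it satisfies $\phi_{e,r}\,d_{i,k}=d_{i,k+1}\,\phi_{e,r}$ for each term $d_{i,k}$ of the differential of its source. It takes a monomial into $C$ exactly when that monomial has weight $w'$ and size $\sigma'$, where
\begin{equation} \label{eq:shift}
 w'=w/p-e\leq a+qp^n, \qquad \sigma'=\sigma-(e+p^nr).
\end{equation}
Since $w'<w$, the inductive hypothesis applies in weight $w'$. We now treat the three pieces in turn.

\smallskip
\noindent\emph{Step 1: $H^q(G)=0$.}
The quantity $e_1+p^n|K|$ is preserved by $d_{n,n+1}$ and increased by every other term of $d$. It defines a finite filtration of $G$ whose associated graded complex is $(G,d_{n,n+1})$, so it suffices to show that this complex is exact in length $q$.

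The monomials of $G$ with $n+1\notin K$ have $e_1\geq p^n$, and $d_{n,n+1}$ sends them to distinct monomials. Hence the cocycles are spanned by the monomials with $n+1\in K$. If such a monomial has length $q$, then $e_1\leq a<e_1+p^nr_n$ by \eqref{eq:e1}, and so $r_n\geq 1$. It is then the image of the monomial obtained by lowering $r_n$ by $1$, raising $e_1$ by $p^n$, and removing $n+1$ from $K$. That monomial has the same value of $u$ and has $e_1\geq p^n$, so it lies in $G$.

\smallskip
\noindent\emph{Step 2: the case $H^q(F/G)\neq 0$.}
A basis of $F/G$ is given by the monomials with $u>a$, $e_1<p^n$ and $n+1\notin K$. The terms $d_{i,n+1}$ act as zero on this quotient, and the remaining terms preserve $e_1$. So $F/G$ splits according to the value $e$ of $e_1$, where $0\leq e<p^n$.

Given $e$, let $r\geq 0$ be least with $e+p^nr>a$. Then
\[
 e+p^nr\leq a+p^n,
\]
by minimality if $r>0$, and because $e<p^n$ and $a\geq 0$ if $r=0$. The summand indexed by $e$ is spanned by the monomials of $C$ with $e_1=e$, $r_n\geq r$ and $n+1\notin K$, and its differential is the sum of the $d_{i,k}$ with $i\leq n$ and $k>n+1$. Thus $\phi_{e,r}$ identifies it with $C_n[w',\sigma']$. For a summand with nonzero $H^q$, the inductive hypothesis, \eqref{eq:shift} and the assumption $q\geq 1$ give
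\[
 (p-1)\sigma'\leq w'-qp^{n+1}\leq a-q(p-1)p^n\leq a-(p-1)p^n.
\]
Since $\sigma\leq\sigma'+a+p^n$, we conclude that $(p-1)\sigma\leq pa$.

\smallskip
\noindent\emph{Step 3: the case $H^q(C/F)\neq 0$.}
A basis of $C/F$ is given by the monomials with $u\leq a$. Filter $C/F$ by $r_n$. The filtration is finite, so the associated graded complex also has nonzero $H^q$. Its differential is the sum of the $d_{i,k}$ with $i\leq n-1$ and $k>n$, which preserves both $e_1$ and $r_n$. It therefore splits into summands indexed by the values $(e,r)$ of $(e_1,r_n)$, where
\[
 e+p^nr\leq a,
\]
and $\phi_{e,r}$ identifies the summand indexed by $(e,r)$ with $C_{n-1}[w',\sigma']$. For a summand with nonzero $H^q$, the inductive hypothesis and \eqref{eq:shift} give
\[
 (p-1)\sigma'\leq w'-qp^n\leq a.
\]
Since $\sigma\leq\sigma'+a$, we again conclude that $(p-1)\sigma\leq pa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
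Suppose that $E_2^{s,t}\neq 0$ in \eqref{eq:ass}, with $t-s$ odd. Then some $H^q(C_n[w,\sigma])$ is nonzero in bidegree $(s,t)$. By \eqref{eq:degree} the length $q$ is odd, so $q\geq 1$. Lemma \ref{l:key} gives $\sigma\leq (p-1)\sigma\leq w-qp^{n+1}$, and hence
\[
 t-s\;\leq\; s+t\;=\;2(\sigma-w)+q\;\leq\; -q(2p^{n+1}-1)\;\leq\; -3.
\]
So $E_2^{s,t}=0$ whenever $t-s=-1$, and $\theta\in E_2^{0,0}$ survives to $E_\infty$. The spectral sequence is conditionally convergent and all the groups $E_2^{s,t}$ are finite, so it converges strongly \cite[Theorem 7.1]{Bo99}. It follows that there is a map $f\colon X\to BP\lan{n}\pc$ with $f^*=\theta$, where $H^*(BP\lan{n}\pc)$ is identified with $H^*(BP\lan{n})$ by the completion map.

The cofiber $Z$ of $f$ is bounded below and has trivial mod $p$ homology, so $Z/p\simeq *$ by the Hurewicz theorem. A spectrum whose homotopy groups are finitely generated $\bZ_p$-modules is $p$-complete \cite[Prop.\ 2.5]{Bo79}. Hence $X$ is $p$-complete, and so is $Z$. Therefore $Z\simeq *$, and $f$ is a weak equivalence.
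\end{proof}

\begin{proof}[Proof of Theorem \ref{t:line}]
As in Section \ref{s:ass}, the $\Ext$ groups in question are the cohomology of $\bF_p[v_0,\ldots,v_m]\otimes\cA/\!/E(n)$ with respect to the sum of the $d_{i,k}$ with $i\leq m$ and $k>n$. Put $c=n-m$. The differential does not change $e_1,\ldots,e_c$, so the complex splits according to their values. Deleting these entries and subtracting $c$ from the subscripts of the remaining $e_j$ and of the $Q_k$ identifies each summand with $C_m$. By \eqref{eq:degree}, if a monomial of bidegree $(s,t)$ corresponds to a monomial of length $q$ in $C_m[w,\sigma]$, then
\[
 s+t = 2(\sigma-p^cw)+q-\sum_{j\leq c}e_j(2p^j-2)\leq 2(\sigma-p^cw)+q.
\]
Also $s\leq\sigma$, by the definition of the size. For a nonzero class with $t-s$ odd we have $q\geq 1$, and Lemma \ref{l:key} gives $p^cw\geq(p-1)\sigma+qp^{n+1}$. Consequently
\[
 (t-s)+(2p-2)s\;\leq\; s+t+2(p-2)\sigma\;\leq\; -q(2p^{n+1}-1)\;\leq\; 1-2p^{n+1}. \qedhere
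\]
\end{proof}

\begin{remark}
The example worked out in \cite[\S 2]{AL17} has $p=3$, $n=2$ and $w=81$. For $q=1$, Lemma \ref{l:key} says that every cocycle of this weight and of size greater than $27$ is a coboundary. The cocycle that Angeltveit and Lind reduce to zero with their algorithm is, in our notation, $v_0^4v_1^2P(18,0,\ldots)Q_3$, and its size is $4+6+18=28$.
\end{remark}

\end{document}
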